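\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\nb}{\operatorname{int}}

\begin{document}

\begin{frontmatter}
\title{The $\gamma$-space problem for Lindel\"of spaces and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown in ZFC that a regular Lindel\"of $\gamma$-space need not be quasi-metrizable. This settles the Lindel\"of case of the $\gamma$-space problem. There are also counterexamples among locally compact Hausdorff spaces and among continuous lattices. In contrast, every locally compact sober $\gamma$-space of weight less than $\fb$ underlies a sober metric approach space.
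\end{abstract}
\begin{keyword}
Quasi-metrization \sep $\gamma$-space \sep Lindel\"of space \sep continuous lattice \sep Smyth completeness \sep metric approach space
\MSC[2020] 54E35 \sep 54E15 \sep 54D20 \sep 54D45 \sep 06B35
\end{keyword}
\end{frontmatter}

\section{Introduction}

A metric in the sense of Lawvere \cite{Lawvere} is a map $d:X\times X\to[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. Such a metric generates an approach space $\Gamma(X,d)$ \cite{Lowen}, and Li and Zhang \cite{LZ} proved that $\Gamma(X,d)$ is sober exactly when $(X,d)$ is Smyth complete. Their theorem starts from a metric. In Smyth's programme \cite{Smyth} of treating domains and metric spaces by the same means, what is given is often only a topology. One then has to ask which topological spaces underlie a metric approach space, and which underlie a sober one. The first question is the quasi-metrization problem.

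The classical candidate for an answer is the class of $\gamma$-spaces. These have a sequence of neighbourhood assignments $V_n$ such that the sets reachable from $x$ in two $V_n$-steps form a local base at $x$. The $\gamma$-space conjecture asserted that every such space is quasi-metrizable. It holds for developable spaces, by a theorem of Junnila (see \cite{Fox81}), and for generalized ordered spaces and spaces with an ortho-base, by theorems of Kofner (see \cite{Nyikos}). Fox \cite{Fox82} refuted it with a Hausdorff example. Fox and Kofner \cite{FK} then gave a Tychonoff example and announced a paracompact one.

The conjecture is Problem VIII in Nyikos's list of classic problems from the 1970s, which also asks whether every \emph{Lindel\"of} $\gamma$-space is quasi-metrizable. The survey \cite{Nyikos}, written twenty-five years later, records this question as open. It adds that no ZFC example was known even of a Lindel\"of $\gamma$-space without a compatible non-archimedean quasi-metric. We know of no later solution. In this paper the question is answered in the negative, with no additional axioms.

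The method applies to domains as well. A continuous lattice is a $\gamma$-space precisely when its elements can be approximated by sequences in an order-preserving way (Proposition \ref{order}), so one might expect such a lattice to carry a metric. For locally compact sober spaces with a countable base, de Brecht \cite{dB} showed that a Smyth complete metric always exists. We show that the expectation is correct for weights below the bounding number $\fb$, and wrong in general. The main results are the following.

(1) There is a zero-dimensional Hausdorff Lindel\"of $\gamma$-space that is not quasi-metrizable (Theorem \ref{main}).

(2) There are a locally compact Hausdorff space and a continuous lattice, both of weight at most $\fc=2^{\aleph_0}$, that are $\gamma$-spaces and are not quasi-metrizable (Theorems \ref{lc} and \ref{lattice}).

(3) A locally compact sober space underlies a sober metric approach space if and only if it is quasi-metrizable. For weights below $\fb$, this holds if and only if it is a $\gamma$-space (Theorem \ref{positive}).

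The overall plan of the counterexamples comes from Fox and Kofner \cite{Fox82,FK}: first find, for each $k$, a space in which $k$ arbitrarily small steps cannot be replaced by fewer steps of a fixed size, and then assemble these spaces. We also use Michael's way of obtaining Lindel\"of spaces from Bernstein sets \cite{Michael}, and a recursion in the style of van Douwen \cite{vD}. The new ingredient is Proposition \ref{blocks}. It confines the long paths to compact open cubes, so that the points added to make the space Lindel\"of provide no shortcuts.

\section{Metric spaces, $\gamma$-spaces, and domains}

Write $\N=\{1,2,\dots\}$ and $a\ominus b=\max\{a-b,0\}$. Metrics are understood in Lawvere's sense throughout. The approach distance of $\Gamma(X,d)$ is $\inf_{a\in A}d(x,a)$, so its underlying topology is generated by the open balls
\[B_d(x,\ep)=\{y\mid d(x,y)<\ep\}.\]
A topological space is \emph{quasi-metrizable} if its topology arises in this way. For $T_1$ spaces this is the traditional notion, since $d$ may be replaced by $\min\{d,1\}$. Quasi-metrizability passes to subspaces.

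A net $\{x_\lam\}$ is \emph{forward Cauchy} if $\inf_\lam\sup_{\nu\geq\mu\geq\lam}d(x_\mu,x_\nu)=0$. A metric space is \emph{Smyth complete} if $d(x,y)=d(y,x)=0$ implies $x=y$, and every forward Cauchy net converges with respect to $\max\{d(x,y),d(y,x)\}$. We need only one fact about sober approach spaces.

\begin{thm}[\cite{LZ}]\label{LZthm}
The approach space $\Gamma(X,d)$ is sober if and only if $(X,d)$ is Smyth complete.
\end{thm}

A \emph{neighbornet} $W$ on a topological space assigns to each point $x$ a neighbourhood $W(x)$ of $x$. For a subset $G$, put $W[G]=\bigcup_{x\in G}W(x)$.

\begin{defn}[\cite{FL,Hodel}]
A \emph{$\gamma$-function} on a space $X$ is a sequence $V=(V_n)_{n\in\N}$ of neighbornets with open values such that
\begin{enumerate}[(G1)]
\item $V_{n+1}(x)\subseteq V_n(x)$ for all $n$ and $x$;
\item for each open set $O$ and each $x\in O$, there are an open set $G\ni x$ and some $n$ with $V_n[G]\subseteq O$.
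\end{enumerate}
A space with a $\gamma$-function is a \emph{$\gamma$-space}. No separation axiom is assumed.
\end{defn}

In the presence of (G1), condition (G2) says that the sets $V_n[V_n(x)]$ form a local base at $x$. Subspaces of $\gamma$-spaces are $\gamma$-spaces. Every quasi-metrizable space is a $\gamma$-space, with $V_n(x)=B_d(x,1/n)$. Covering a compact set by finitely many of the sets $G$ in (G2) gives the following lemma.

\begin{lem}\label{compact}
If $V$ is a $\gamma$-function, $K$ is compact and $O\supseteq K$ is open, then $V_n[K]\subseteq O$ for all large $n$.
\end{lem}

A space is \emph{locally compact} if every point has a local base of compact neighbourhoods. A set is \emph{saturated} if it is an intersection of open sets. For open sets $G$ and $O$, write $G\Subset O$ if $G\subseteq K\subseteq O$ for some compact $K$, which can be taken saturated. In a locally compact space, $G\Subset O$ implies $G\Subset H\Subset O$ for some open $H$.

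A \emph{domain} is a continuous dcpo. Domains, and in particular continuous lattices, always carry the Scott topology, in which they are locally compact and sober \cite{GHK,Goubault}.

\begin{lem}\label{wf}
In a sober topological space, let $(K_n)$ be a decreasing sequence of compact saturated sets and $(F_n)$ a decreasing sequence of closed sets. If $K_n\cap F_n\neq\emptyset$ for all $n$, then $\bigcap_n(K_n\cap F_n)\neq\emptyset$.
\end{lem}

\begin{proof}
By the Hofmann--Mislove theorem \cite[Section II-1]{GHK}, the set $K=\bigcap_nK_n$ is compact, and every open set containing $K$ contains some $K_n$. Hence $K$ meets each $F_m$. By compactness it meets $\bigcap_mF_m$.
\end{proof}

Let $\Can=\{0,1\}^{\N}$ be the Cantor set, with its usual ultrametric. By Bernstein's construction, there is a partition
\[\Can=A\cup R\cup Z\]
into three sets, each of which meets every uncountable closed subset of $\Can$ in $\fc$ points. We fix such a partition.

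\section{Cubes in Lindel\"of $\gamma$-spaces}

In this section we construct the pieces from which the counterexamples are assembled. The first lemma adapts the device of \cite{Michael} to $\gamma$-functions.

\begin{lem}\label{extension}
Let $P$ be a compact ultrametric space, and let $Z'\subseteq P$ meet every uncountable closed subset of $P$. Let $X$ be a zero-dimensional Hausdorff space with a $\gamma$-function $V$, and let $\pi:X\to P$ be a continuous map such that
\begin{enumerate}[\rm(a)]
\item every fibre of $\pi$ is Lindel\"of;
\item every point of $X$ has a neighbourhood $N$ with $\overline{\pi(N)}\cap Z'=\emptyset$.
\end{enumerate}
Then $X$ is an open subspace of a zero-dimensional Hausdorff Lindel\"of space $X^+$, which has a $\gamma$-function $V^+$ with $V^+_n(x)\subseteq V_n(x)$ for all $x\in X$ and all $n$.
\end{lem}

\begin{proof}
Let $X^+$ be the disjoint union of $X$ and $Z'$, and extend $\pi$ by the identity on $Z'$. Give $X^+$ the topology generated by the open subsets of $X$ and the sets $\pi^{-1}(O)$ with $O$ open in $P$. Then $X$ is an open subspace and $\pi$ is continuous.

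For $x\in X^+$, let $U_n(x)$ be the inverse image of the open ball with centre $\pi(x)$ and radius $1/n$. Since $P$ is ultrametric, $U_n(x)$ is clopen and $U_n[U_n(x)]=U_n(x)$. For $z\in Z'$, the sets $U_n(z)$ form a local base at $z$.

Points with different images are separated by $\pi$. Distinct points with the same image lie in $X$, by (b). So $X^+$ is Hausdorff. If $N$ is clopen in $X$ and $\overline{\pi(N)}$ misses $Z'$, then
\[X^+\setminus N=(X\setminus N)\cup\pi^{-1}\big(P\setminus\overline{\pi(N)}\big)\]
is open. So $X^+$ is zero-dimensional.

Consider an open cover of $X^+$. Since $P$ has a countable base, countably many members of the cover suffice to cover $\pi^{-1}(O)$ for some open $O\supseteq Z'$. The closed set $P\setminus O$ misses $Z'$, so it is countable. By (a), countably many further members cover its inverse image. Thus $X^+$ is Lindel\"of.

Finally, put $V^+_n(z)=U_n(z)$ for $z\in Z'$, and $V^+_n(x)=V_n(x)\cap U_n(x)$ for $x\in X$. At points of $X$, condition (G2) is inherited from $V$. At $z\in Z'$, it follows from $V_n^+[U_n(z)]\subseteq U_n(z)$.
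\end{proof}

Let $\Sq=\N\cup\{\infty\}$ be the one-point compactification of $\N$. For $u\in\Sq^k$, put
\[Q_n(u)=\{v\in\Sq^k\mid v_l=u_l\text{ if }u_l<\infty,\text{ and }v_l\geq n\text{ if }u_l=\infty\}.\]
These sets form a clopen local base at $u$, and $Q_n[Q_n(u)]=Q_n(u)$.

For $j\in\N^k$, let $h_j(u)$ be the number of indices $l$ with $u_l=j_l$. If $m$ exceeds all entries of $j$, then $h_j$ is constant on each set $Q_m(u)$. In particular, $h_j$ is continuous. For $0\leq l\leq k$, put
\[j^{(l)}=(j_1,\dots,j_l,\infty,\dots,\infty),\]
so that $h_j(j^{(l)})=l$.

\begin{defn}
Let $Y$ be a space with a $\gamma$-function $V$.
\begin{enumerate}[(1)]
\item A \emph{$k$-cube} is an open embedding $c:\Sq^k\to Y$ such that $V_n(c(u))\subseteq c(Q_n(u))$ for all $n$ and $u$.
\item Let $c$ be a $k$-cube and $j\in\N^k$. The pair $(c,j)$ is \emph{admissible} if $|h_j(v)-h_j(u)|\leq1$ whenever $c(v)\in V_1(c(u))$.
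\item The pair $(c,j)$ \emph{follows} a neighbornet $W$ if $c(j^{(l+1)})\in W(c(j^{(l)}))$ for $0\leq l<k$.
\end{enumerate}
\end{defn}

If an admissible pair follows $W$, then $k$ steps of $W$ lead from $c(j^{(0)})$ to $c(j^{(k)})$, while fewer than $k$ steps of $V_1$ do not. Note that cubes remain cubes, and admissible pairs remain admissible, when the sets $V_n(x)$ are made smaller.

\begin{prop}\label{blocks}
For each $k\geq0$, there are a zero-dimensional Hausdorff Lindel\"of space $Y_k$, a $\gamma$-function on $Y_k$, and a set $\CC_k$ of at most $\fc$ $k$-cubes, with the following property: every neighbornet on $Y_k$ is followed by an admissible pair $(c,j)$ with $c\in\CC_k$.
\end{prop}

\begin{proof}
For $k=0$, take the one-point space and its only $0$-cube. Suppose that $Y_k$, its $\gamma$-function $V$ and $\CC_k$ are given. We pass to $k+1$ in three steps.

\textbf{Step 1}. Attaching new cubes. A \emph{task} is a triple
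\[\tau=(D,(c_\alpha)_{\alpha\in D},m),\]
where $D\subseteq A$ is countable and has uncountable closure in $\Can$, each $c_\alpha$ belongs to $\CC_k$, and $m\in\N$. There are at most $\fc$ tasks, and $R\cap\overline D$ has $\fc$ points for each of them. So we can choose, by transfinite recursion, pairwise distinct points $r_\tau\in R\cap\overline D$. Since $r_\tau\notin D$, there is a one-to-one sequence $\alpha_1,\alpha_2,\dots$ in $D$ converging to $r_\tau$. Fix one such sequence for each $\tau$.

Let
\[X=(A\times Y_k)\cup\bigcup_\tau(\{r_\tau\}\times\Sq^k),\]
and define injections $e_\tau:\Sq\times\Sq^k\to X$ by
\[e_\tau(t,u)=(\alpha_t,c_{\alpha_t}(u))\quad(t\in\N),\qquad e_\tau(\infty,u)=(r_\tau,u).\]
Regard $A\times Y_k$ as a topological sum of copies of $Y_k$. Then $e_\tau$ restricts to an open embedding of $\N\times\Sq^k$ in $A\times Y_k$. Declare $G\subseteq X$ open if $G\cap(A\times Y_k)$ and all the sets $e_\tau^{-1}(G)$ are open. The images of different maps $e_\tau$ meet only inside $A\times Y_k$. Hence $A\times Y_k$ is an open subspace of $X$, and each $e_\tau$ is an open embedding.

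The first projection $\pi:X\to\Can$ is continuous, because $\alpha_t\to r_\tau$. Two points with the same image lie in one copy of $Y_k$ or in the image of one $e_\tau$, so $X$ is Hausdorff. The copies of $Y_k$ are open fibres of $\pi$, and the images of the maps $e_\tau$ are compact and open. All these sets are therefore clopen, and $X$ is zero-dimensional. Each of them is mapped by $\pi$ onto a compact subset of $A\cup R$, and all fibres of $\pi$ are Lindel\"of. Thus (a) and (b) of Lemma \ref{extension} hold with $P=\Can$ and $Z'=Z$.

\textbf{Step 2}. The $\gamma$-function. Put
\[V_n(\alpha,y)=\{\alpha\}\times V_n(y),\qquad V_n(r_\tau,u)=e_\tau\big(Q_{\max\{n,m\}}(\infty,u)\big),\]
where $m$ is the third component of $\tau$. Since each $c_\alpha$ is a cube,
\[V_n(e_\tau(w))\subseteq e_\tau(Q_n(w))\quad\text{for all }w\in\Sq^{k+1}.\]
So $G=e_\tau(Q_n(w))$ satisfies $V_n[G]\subseteq G$, which gives (G2) at $e_\tau(w)$. At points of $A\times Y_k$, condition (G2) holds by the induction hypothesis. Hence $V$ is a $\gamma$-function on $X$, and each $e_\tau$ is a $(k+1)$-cube.

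Let $Y_{k+1}=X^+$, with the $\gamma$-function $V^+$ of Lemma \ref{extension}. Let $\CC_{k+1}$ consist of the maps $e_\tau$, which are still cubes for $V^+$.

\textbf{Step 3}. Following a neighbornet. Let $W$ be a neighbornet on $Y_{k+1}$. For $\alpha\in A$, the formula
\[W_\alpha(y)=\{y'\mid(\alpha,y')\in W(\alpha,y)\}\]
defines a neighbornet on $Y_k$. Choose an admissible pair $(c_\alpha,j_\alpha)$, with $c_\alpha\in\CC_k$, that follows $W_\alpha$. Since $\N^k$ is countable, $j_\alpha$ has a constant value $j$ on some uncountable set $A_0\subseteq A$. Let $D$ be a countable dense subset of $A_0$, and let $m$ exceed all entries of $j$. Then $\tau=(D,(c_\alpha)_{\alpha\in D},m)$ is a task.

By continuity of $e_\tau$, there is $i\in\N$ with
\[e_\tau(i,\infty,\dots,\infty)\in W\big(e_\tau(\infty,\infty,\dots,\infty)\big).\]
Together with the choice of $c_{\alpha_i}$, this shows that the pair $(e_\tau,(i,j))$ follows $W$.

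It remains to check that this pair is admissible, and it suffices to do so for $V$. We have
\[h_{(i,j)}(t,u)=\begin{cases}h_j(u)+1,&t=i,\\ h_j(u),&t\neq i.\end{cases}\]
Suppose that $e_\tau(t',v)\in V_1(e_\tau(t,u))$. If $t<\infty$, then $t'=t$ and $c_{\alpha_t}(v)\in V_1(c_{\alpha_t}(u))$. Since $(c_{\alpha_t},j)$ is admissible, $|h_j(v)-h_j(u)|\leq1$. If $t=\infty$, then $v\in Q_m(u)$, so $h_j(v)=h_j(u)$. In both cases $|h_{(i,j)}(t',v)-h_{(i,j)}(t,u)|\leq1$.
\end{proof}

\section{Non-quasi-metrizable $\gamma$-spaces}

In this section we place the spaces $Y_k$ on the nodes of the binary tree and attach limit points along its branches. The resulting space $E$ yields both the Lindel\"of example and the locally compact one.

Let $\mathbb T$ be the set of non-empty finite binary words. Write $|s|$ for the length of $s\in\mathbb T$, and $r|k$ for the initial segment of length $k$ of $r\in\Can$. Make $P=\mathbb T\cup\Can$ a compact ultrametric space by putting distinct elements at distance $2^{-n}$, where $n$ is the length of their longest common initial segment. Since $\mathbb T$ is countable, $Z$ meets every uncountable closed subset of $P$. Form the topological sum
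\[S=\bigcup_{s\in\mathbb T}\{s\}\times Y_{|s|}.\]

A \emph{selection} is a family $((c_s,j_s))_{s\in\mathbb T}$ of admissible pairs with $c_s\in\CC_{|s|}$. Selections exist, and there are at most $\fc$ of them. Fix a map $r\mapsto\sigma_r$ from $R$ onto the set of all selections.

Let $r\in R$ and $\sigma_r=((c_s,j_s))_{s\in\mathbb T}$. For $k\in\N$ and $s=r|k$, put
\[C_{r,k}=\{s\}\times c_s(\Sq^k),\qquad \phi_r(s,c_s(u))=\frac{h_{j_s}(u)}{k}.\]
Then $C_r=\bigcup_kC_{r,k}$ is an open subset of $S$, and $\phi_r:C_r\to[0,1]$ is continuous with rational values. Put
\[T_r=C_r\cup(\{r\}\times[0,1]),\qquad \phi_r(r,t)=t.\]
Let $C_r\cup\{r\}$ be the one-point compactification of $C_r$. Identify $T_r$ with a closed subspace of $(C_r\cup\{r\})\times[0,1]$, by identifying $x\in C_r$ with $(x,\phi_r(x))$. Then $T_r$ is compact and metrizable, $C_r$ is an open subspace of it, and $\phi_r$ is continuous on $T_r$. The open sets
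\[N_n(r,t)=\Big\{x\in T_r\setminus\bigcup_{k<n}C_{r,k}\ \Big|\ |\phi_r(x)-t|<\frac1n\Big\}\]
form a local base at $(r,t)$.

Now let
\[E=S\cup\bigcup_{r\in R}T_r,\]
and declare a subset of $E$ open if its traces on $S$ and on all the spaces $T_r$ are open. Different spaces $T_r$ meet only inside $S$, so $S$ and all the $T_r$ are open subspaces of $E$. The first projection $\pi:E\to P$ is continuous.

\begin{lem}\label{E}
The space $E$ is a Hausdorff $\gamma$-space.
\end{lem}

\begin{proof}
Two points with the same image under $\pi$ lie both in $S$ or both in one $T_r$. Hence $E$ is Hausdorff. Put
\[V_n(s,y)=\{s\}\times V_n(y),\qquad V_n(r,t)=N_n(r,t).\]
Condition (G1) is clear, and so is (G2) at points of $S$. For the remaining points we show that
\[V_{2n}[N_{2n}(r,t)]\subseteq N_n(r,t).\]

Let $x\in N_{2n}(r,t)$ and $y\in V_{2n}(x)$. Suppose first that $x\in C_{r,k}$, so that $k\geq2n$. Since $C_{r,k}$ is the image of a cube, $y\in C_{r,k}$. By admissibility,
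\[|\phi_r(y)-\phi_r(x)|\leq\frac1k\leq\frac1{2n}.\]
Suppose next that $x=(r,t')$. Then $y\in N_{2n}(r,t')$, so again $|\phi_r(y)-\phi_r(x)|\leq1/(2n)$. In either case $y\in T_r\setminus\bigcup_{k<n}C_{r,k}$ and $|\phi_r(y)-t|<1/n$.
\end{proof}

Consider the two subspaces
\[M=\bigcup_{r\in R}T_r,\qquad E_0=S\cup(R\times\{0\}).\]

\begin{lem}\label{core}
The space $M\cap E_0$ is not quasi-metrizable.
\end{lem}

\begin{proof}
Suppose that a metric $d$ induces its topology. Let $s\in\mathbb T$ and $k=|s|$. Define a neighbornet $W_s$ on $Y_k$ as follows. If $(s,y)\in M$, put
\[W_s(y)=\{y'\mid(s,y')\in M\text{ and }d((s,y),(s,y'))<1/k^2\}.\]
This is a neighbourhood of $y$, because $M\cap S$ is open in $S$. If $(s,y)\notin M$, put $W_s(y)=Y_k$.

By Proposition \ref{blocks}, some admissible pair $(c_s,j_s)$ with $c_s\in\CC_k$ follows $W_s$. These pairs form a selection, which equals $\sigma_r$ for some $r\in R$.

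For $k\in\N$ and $s=r|k$, the points
\[x_{k,l}=\big(s,c_s(j_s^{(l)})\big),\qquad 0\leq l\leq k,\]
lie in $C_{r,k}\subseteq M$. Hence $d(x_{k,l},x_{k,l+1})<1/k^2$ for $l<k$, and so $d(x_{k,0},x_{k,k})<1/k$.

Put $p=(r,0)$. Since $\phi_r(x_{k,0})=0$, the sequence $(x_{k,0})_k$ converges to $p$. Therefore
\[d(p,x_{k,k})\leq d(p,x_{k,0})+\frac1k\longrightarrow0,\]
and $(x_{k,k})_k$ also converges to $p$. This is impossible, since $\phi_r(x_{k,k})=1$ for all $k$, while $\phi_r(p)=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
There is a zero-dimensional Hausdorff Lindel\"of $\gamma$-space that is not quasi-metrizable.
\end{thm}

\begin{proof}
We apply Lemma \ref{extension} to $\pi:E_0\to P$, with $Z'=Z$. By Lemma \ref{E}, $E_0$ is a Hausdorff $\gamma$-space.

The sets $\{s\}\times Y_{|s|}$ are clopen and zero-dimensional. For $n\in\N$ and irrational $\ep\in(0,1)$, consider the compact set
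\[\Big\{x\in T_r\setminus\bigcup_{k<n}C_{r,k}\ \Big|\ \phi_r(x)\leq\ep\Big\}.\]
Its trace on $E_0$ is closed. This trace is also open, since $\phi_r$ takes only rational values on $T_r\cap E_0$. These traces form a local base at $(r,0)$, so $E_0$ is zero-dimensional.

Each non-empty fibre of $\pi$ in $E_0$ is a point or a copy of some $Y_k$, which gives (a). The sets $\{s\}$ and $\pi(T_r)=\{r\}\cup\{r|k\mid k\in\N\}$ are compact and miss $Z$, which gives (b).

Thus $E_0^+$ is a zero-dimensional Hausdorff Lindel\"of $\gamma$-space. It contains $M\cap E_0$ as a subspace, so it is not quasi-metrizable by Lemma \ref{core}.
\end{proof}

In particular, $E_0^+$ has no compatible non-archimedean quasi-metric, so it is also the ZFC example whose absence is noted in \cite{Nyikos}.

\begin{thm}\label{lc}
There is a locally compact Hausdorff $\gamma$-space of weight at most $\fc$ that is not quasi-metrizable.
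\end{thm}

\begin{proof}
The space $M$ is the union of the $\fc$ compact metrizable open subspaces $T_r$. Now apply Lemmas \ref{E} and \ref{core}.
\end{proof}

No single space can serve for both theorems. Compact Hausdorff $\gamma$-spaces are metrizable \cite{Hodel}, so a locally compact Hausdorff Lindel\"of $\gamma$-space has a countable base and is metrizable.

\section{Quasi-metrizability of domains}

In this section we transfer the counterexample to continuous lattices, and then show that it cannot have small weight. For continuous lattices, being a $\gamma$-space has a simple order-theoretic meaning. Write $\ll$ for the way-below relation, and put ${\Uparrow}z=\{x\mid z\ll x\}$.

\begin{prop}\label{order}
A continuous lattice $L$ is a $\gamma$-space if and only if there are order-preserving maps $f_1\leq f_2\leq\cdots$ from $L$ to itself such that $f_n(x)\ll x$ and $x=\bigvee_nf_n(x)$ for all $x\in L$.
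\end{prop}

\begin{proof}
\textbf{Sufficiency}. Put $V_n(x)={\Uparrow}f_n(x)$. Given an open set $O\ni x$, choose $z\in O$ with $z\ll x$, and then $n$ with $f_n(z)\in O$. Then $V_n[{\Uparrow}z]\subseteq{\uparrow}f_n(z)\subseteq O$.

\textbf{Necessity}. Put $f_n(x)=\bigwedge V_n[{\uparrow}x]$. This is order-preserving in $x$ and increasing in $n$. Since $V_n(x)$ contains an element way below $x$, we have $f_n(x)\ll x$. If $z\ll x$, then the compact set ${\uparrow}x$ lies in ${\Uparrow}z$, so $z\leq f_n(x)$ for large $n$ by Lemma \ref{compact}. Hence $x=\bigvee_nf_n(x)$.
\end{proof}

\begin{thm}\label{lattice}
There is a continuous lattice of weight at most $\fc$ that is a $\gamma$-space and is not quasi-metrizable.
\end{thm}

\begin{proof}
Let $M$ be the space of Theorem \ref{lc}, with $\gamma$-function $V$. Order the compact subsets of $M$, including the empty set, by reverse inclusion. Adjoin a new least element $\bot$, and call the result $\CL$.

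Non-empty families of compact sets have their intersections as joins, so $\CL$ is a complete lattice. Since $M$ is locally compact and Hausdorff, $\CL$ is continuous, with $K'\ll K$ if and only if $K\subseteq\nb K'$ (see \cite[Section 8.3]{Goubault}). Its Scott topology has a base consisting of $\CL$ and the sets
\[\Box O=\{K\subseteq O\mid K\text{ compact}\},\qquad O\text{ open in }M.\]
It suffices to let $O$ range over finite unions of basic open sets, so the weight of $\CL$ is at most $\fc$. The map $x\mapsto\{x\}$ embeds $M$ in $\CL$, so $\CL$ is not quasi-metrizable.

Put $\mathcal V_n(\bot)=\CL$ and $\mathcal V_n(K)=\Box(V_n[K])$. Given $K\in\Box O$, choose a compact set $K'$ with $K\subseteq\nb K'$ and $K'\subseteq O$. By Lemma \ref{compact}, $V_n[K']\subseteq O$ for some $n$. Then $\mathcal V_n[\Box\nb K']\subseteq\Box O$. The only neighbourhood of $\bot$ is $\CL$. Hence $\mathcal V$ is a $\gamma$-function.
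\end{proof}

Recall that $\fb$ is the least cardinality of a family of maps $\N\to\N$ that is not eventually dominated by a single map. It satisfies $\aleph_1\leq\fb\leq\fc$. The use of $\fb$ in the next proof parallels that of Avil\'es \cite{Aviles} for Radon--Nikod\'ym compacta.

\begin{prop}\label{small}
Let $X$ be a locally compact $\gamma$-space. If $X$ has weight less than $\fb$, or has a base of compact open sets, then $X$ is quasi-metrizable.
\end{prop}

\begin{proof}
Let $V$ be a $\gamma$-function. We first find a family $\Phi$ of maps $\phi:X\to[0,1]$, and maps $f_\phi,f:\N\to\N$, such that
\begin{enumerate}[(i)]
\item if $O$ is open and $x\in O$, then some $\phi\in\Phi$ equals $1$ at $x$ and vanishes outside $O$;
\item $\phi(x)\ominus\phi(y)\leq2^{1-k}$ whenever $y\in V_{f_\phi(k)}(x)$;
\item for each $\phi\in\Phi$, we have $f_\phi(k)\leq f(k)$ for all but finitely many $k$.
\end{enumerate}

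If the compact open sets form a base, let $\Phi$ consist of their characteristic functions. By Lemma \ref{compact}, each $f_\phi$ can be taken constant, and $f(k)=k$ will do.

Otherwise, fix a base of cardinality less than $\fb$. For each pair $G\Subset O$ of basic sets, choose open sets $O_q$, indexed by the dyadic rationals in $[0,1]$, such that $O_0=O$, $O_1=G$, and $O_q\Subset O_p$ whenever $p<q$. Put
\[\phi(x)=\sup\{q\mid x\in O_q\},\]
with $\sup\emptyset=0$. These functions form a family $\Phi$ that satisfies (i). By Lemma \ref{compact}, we can choose $n=f_\phi(k)$ such that
\[V_n[O_{(i+1)/2^k}]\subseteq O_{i/2^k}\qquad(0\leq i<2^k).\]
To check (ii), we may assume that $\phi(x)>2^{1-k}$. Take the largest $i$ with $(i+1)/2^k<\phi(x)$. Then $x\in O_{(i+1)/2^k}$, so every $y\in V_n(x)$ satisfies $\phi(y)\geq i/2^k\geq\phi(x)-2^{1-k}$. Since $|\Phi|<\fb$, there is a map $f$ satisfying (iii).

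Now let $\Phi_m=\{\phi\in\Phi\mid f_\phi(k)\leq f(k)\text{ for all }k\geq m\}$. These families increase, and their union is $\Phi$. Define a metric by
\[d(x,y)=\sup_{m\in\N}\ \sup_{\phi\in\Phi_m}\frac{\phi(x)\ominus\phi(y)}{m}.\]
Let $y\in V_{f(k)}(x)$. The terms with $m\leq k$ are at most $2^{1-k}$ by (ii), and the other terms are less than $1/k$. So every ball is a neighbourhood of its centre. Conversely, if $\phi\in\Phi_m$ is as in (i), then $B_d(x,1/m)\subseteq O$. Hence $d$ induces the topology of $X$.
\end{proof}

So the space in Theorem \ref{lc} cannot be made zero-dimensional, and the lattice in Theorem \ref{lattice} cannot be made algebraic.

\section{Topologies of sober metric approach spaces}

In this section we show that a quasi-metrizable locally compact sober space, of any weight, has a compatible Smyth complete metric. For countably based spaces this is the theorem of de Brecht \cite{dB} mentioned in the introduction. K\"unzi \cite{Kunzi} obtained a related result for Moore spaces with a $\lambda$-base. The proof uses well-ordered partitions of the kind familiar from the theory of fragmentable spaces \cite{Ribarska}.

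\begin{lem}\label{fragment}
Let $X$ be a locally compact sober space whose topology is induced by a metric $d$. Let $O$ be an open set that meets a closed set $F$, and let $\ep>0$. Then there is an open set $G\Subset O$ that meets $F$ and satisfies $d(x,y)\leq\ep$ for all $x,y\in G\cap F$.
\end{lem}

\begin{proof}
Suppose not. Let $K_1\subseteq O$ be a compact saturated neighbourhood of a point of $F$. Given a compact saturated set $K_n\subseteq O$ whose interior meets $F$, choose $x_n,y_n\in F\cap\nb K_n$ with $d(x_n,y_n)>\ep$. Then choose a compact saturated neighbourhood $K_{n+1}$ of $x_n$ with
\[K_{n+1}\subseteq\nb K_n\cap B_d(x_n,1/n).\]

Let $F_n$ be the closure of $\{x_m\mid m\geq n\}$. By Lemma \ref{wf}, there is a point $z\in\bigcap_n(K_n\cap F_n)$. Since $z\in K_{n+1}$, we have $d(x_n,z)<1/n$ for all $n$. Since $z$ lies in every $F_n$, there is $n>3/\ep$ with $d(z,x_n)<\ep/3$. As $y_{n+1}\in K_{n+1}$, it follows that
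\[d(x_{n+1},y_{n+1})\leq d(x_{n+1},z)+d(z,x_n)+d(x_n,y_{n+1})<\ep,\]
a contradiction.
\end{proof}

\begin{prop}\label{complete}
The topology of a quasi-metrizable locally compact sober space $X$ is induced by a Smyth complete metric.
\end{prop}

\begin{proof}
Let $d$ induce the topology of $X$.

\textbf{Step 1}. A sequence of partitions. For each $n\geq0$ we construct a well-ordered open cover $(G_{n,\xi})_\xi$ of $X$. Its \emph{pieces} are the sets
\[P_{n,\xi}=G_{n,\xi}\setminus\bigcup_{\zeta<\xi}G_{n,\zeta}.\]
For $n=0$, take the cover $\{X\}$. For $n\geq1$, suppose that the sets $G_{n,\zeta}$ with $\zeta<\xi$ have been chosen, and that the complement $F$ of their union is non-empty. Let $\eta$ be least such that $G_{n-1,\eta}$ meets $F$. Let $G_{n,\xi}$ be given by Lemma \ref{fragment}, applied to $G_{n-1,\eta}$, $F$ and $1/n$. Then $P_{n,\xi}=G_{n,\xi}\cap F$ is non-empty, $d\leq1/n$ on $P_{n,\xi}\times P_{n,\xi}$, and
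\begin{equation}\label{nested}
P_{n,\xi}\subseteq P_{n-1,\eta},\qquad G_{n,\xi}\Subset G_{n-1,\eta}.
\end{equation}
Since the pieces are non-empty and disjoint, the recursion ends with a cover of $X$.

\textbf{Step 2}. A new metric. Let $\rho_n(x)$ be the ordinal $\xi$ with $x\in P_{n,\xi}$. Put
\[d'(x,y)=\sup\{1/n\mid n\in\N,\ \rho_n(y)>\rho_n(x)\},\]
with $\sup\emptyset=0$. Then $d'(x,z)\leq\max\{d'(x,y),d'(y,z)\}$, so $d'$ is a metric. Its balls are finite intersections of the open sets
\[\{y\mid\rho_n(y)\leq\rho_n(x)\}=\bigcup_{\xi\leq\rho_n(x)}G_{n,\xi}.\]
Hence $d^*=\max\{d,d'\}$ induces the topology of $X$. Since $X$ is $T_0$, $d^*(x,y)=d^*(y,x)=0$ implies $x=y$.

\textbf{Step 3}. Completeness. Let $\{x_\lam\}$ be forward Cauchy for $d^*$. For each $n$, the net of ordinals $\{\rho_n(x_\lam)\}$ is eventually non-increasing, so it eventually has a constant value $\xi_n$. Write $P_n=P_{n,\xi_n}$ and $G_n=G_{n,\xi_n}$. The pieces $P_n$ and $P_{n+1}$ meet. So, by \eqref{nested}, $P_{n+1}\subseteq P_n$, and there is a compact saturated set $K_n$ with $G_{n+1}\subseteq K_n\subseteq G_n$.

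Since $K_n\cap\overline{P_n}$ contains $P_{n+1}$, Lemma \ref{wf} gives a point $z$ that lies in $K_n\cap\overline{P_n}$ for all $n$. Now $\overline{P_n}$ misses the open set $\bigcup_{\zeta<\xi_n}G_{n,\zeta}$, so $G_n\cap\overline{P_n}=P_n$. Hence $z\in P_n$ for all $n$.

Any two points of $P_n$ have the same value of $\rho_m$ for each $m\leq n$, so $d^*\leq1/n$ on $P_n\times P_n$. The net lies eventually in each $P_n$. Therefore both $d^*(x_\lam,z)$ and $d^*(z,x_\lam)$ tend to $0$.
\end{proof}

\begin{thm}\label{positive}
For a locally compact sober space $X$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $X$ is the underlying topological space of a sober metric approach space.
\item $X$ is quasi-metrizable.
\end{enumerate}
If $X$ has weight less than $\fb$, or has a base of compact open sets, then they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
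\item $X$ is a $\gamma$-space.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every space.

$(2)\Rightarrow(1)$ Combine Proposition \ref{complete} with Theorem \ref{LZthm}.

$(3)\Rightarrow(2)$ This is Proposition \ref{small}.
\end{proof}

\begin{cor}
It is independent of {\rm ZFC} whether every domain of weight at most $\aleph_1$ that is a $\gamma$-space underlies a sober metric approach space.
\end{cor}

\begin{proof}
By Theorem \ref{positive}, the statement holds if $\fb>\aleph_1$, for instance under Martin's axiom with $\fc>\aleph_1$. By Theorem \ref{lattice}, it fails under the continuum hypothesis.
\end{proof}

Two questions are left open. The least weight of a $\gamma$-domain that is not quasi-metrizable lies between $\fb$ and $\fc$, but we have not determined it. We also do not know whether the space in Theorem \ref{main} can be made hereditarily Lindel\"of.

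\begin{thebibliography}{99}

\bibitem{Aviles} A. Avil\'es, Radon--Nikod\'ym compact spaces of low weight and Banach spaces, Studia Math. 166 (2005) 71--82.

\bibitem{dB} M. de Brecht, Quasi-Polish spaces, Ann. Pure Appl. Logic 164 (2013) 356--381.

\bibitem{vD} E.K. van Douwen, A technique for constructing honest locally compact submetrizable examples, Topology Appl. 47 (1992) 179--201.

\bibitem{FL} P. Fletcher, W.F. Lindgren, Quasi-Uniform Spaces, Marcel Dekker, New York, 1982.

\bibitem{Fox81} R. Fox, A short proof of the Junnila quasi-metrization theorem, Proc. Amer. Math. Soc. 83 (1981) 663--664.

\bibitem{Fox82} R. Fox, Solution of the $\gamma$-space problem, Proc. Amer. Math. Soc. 85 (1982) 606--608.

\bibitem{FK} R. Fox, J. Kofner, A regular counterexample to the $\gamma$-space conjecture, Proc. Amer. Math. Soc. 94 (1985) 502--506.

\bibitem{GHK} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

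\bibitem{Goubault} J. Goubault-Larrecq, Non-Hausdorff Topology and Domain Theory, Cambridge University Press, 2013.

\bibitem{Hodel} R.E. Hodel, Spaces defined by sequences of open covers which guarantee that certain sequences have cluster points, Duke Math. J. 39 (1972) 253--263.

\bibitem{Kunzi} H.-P.A. K\"unzi, Quasi-metrizable spaces satisfying certain completeness conditions, Acta Math. Hungar. 95 (2002) 345--357.

\bibitem{Lawvere} F.W. Lawvere, Metric spaces, generalized logic, and closed categories, Rend. Sem. Mat. Fis. Milano 43 (1973) 135--166.

\bibitem{LZ} W. Li, D. Zhang, Sober metric approach spaces, Topology Appl. 233 (2018) 67--88. arXiv:1607.03208.

\bibitem{Lowen} R. Lowen, Approach Spaces: the Missing Link in the Topology-Uniformity-Metric Triad, Oxford University Press, 1997.

\bibitem{Michael} E. Michael, The product of a normal space and a metric space need not be normal, Bull. Amer. Math. Soc. 69 (1963) 375--376.

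\bibitem{Nyikos} P.J. Nyikos, Classic problems, in: E. Pearl (Ed.), Problems from Topology Proceedings, Topology Atlas, Toronto, 2003. arXiv:math/0312456.

\bibitem{Ribarska} N.K. Ribarska, Internal characterization of fragmentable spaces, Mathematika 34 (1987) 243--257.

\bibitem{Smyth} M.B. Smyth, Quasi-uniformities: reconciling domains with metric spaces, in: Mathematical Foundations of Programming Language Semantics, Lecture Notes in Computer Science 298, Springer, 1988, pp. 236--253.

\end{thebibliography}

\end{document}
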